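\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand\qed{\hfill$\blacksquare$\medskip}
\newcommand\proof{\noindent{\bf Proof. }}
\newcommand\End{\operatorname{End}}
\newcommand\re{\operatorname{Re}}
\newcommand\ii{\mathrm{i}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Ba{\mathcal{B}}
\def\Ga{\mathcal{G}}
\def\Ka{\mathcal{K}}
\def\Ma{\mathcal{M}}
\def\Ra{\mathcal{R}}
\def\Sa{\mathcal{S}}

\title{On the Failure of Kuiper's Theorem for Operators\\ without Adjoint over C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a continuous trace $C^*$--algebra $A$ for which the group of all
bounded invertible operators on the standard Hilbert module $l_2(A)$ is not
connected. This group has at least continuum many components without any
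adjointable operator, and they remain distinct in the space of Fredholm operators.
The algebra $A$ is not $\sigma$--unital.

The example comes from a theorem about a separable Hilbert space: there is a
reflexive operator algebra of infinite multiplicity whose invertible group is not
connected. The proof rests on an approximate fixed point theorem for bounded
noncommutative functions with operator coefficients.
\end{abstract}

\section{Introduction}

In the paper \cite{IM} A.~A.~Irmatov and A.~S.~Mishchenko developed a theory of
compact and Fredholm operators on the Hilbert module $l_2(A)$ in which no operator
is required to have an adjoint. Following M.~Atiyah and G.~Segal \cite{AS}, they
were interested in spaces of such operators as representing spaces for $K$--theory.
In the norm topology the index can classify families of Fredholm operators only if
invertible operators can be deformed to the identity. For a Hilbert space this is
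Kuiper's theorem \cite{Ku}.

It is therefore natural to ask whether Kuiper's theorem survives when the adjoint
is dropped. For the group of invertible \emph{adjointable} operators on $l_2(A)$
the theorem holds whenever $A$ is $\sigma$--unital \cite{CH}; for earlier work see
\cite{Ka,Tr86,Mi}. The full group $GL(l_2(A))$ of bounded invertible module maps is
harder to study. It has no polar decomposition, and the map $T\mapsto T^*T$ need
not be open on it \cite{Br}. Its contractibility has been established for special
classes of algebras (see \cite{Tr00,MT}). As far as we know, no algebra was known
for which it fails.

The aim of this paper is to give such an algebra. We find a compact space $X$ and
a hereditary subalgebra $A\subset C(X)\otimes\Ka$ such that $GL(l_2(A))$ is not
even connected (Theorem \ref{main}). The offending operators are arbitrarily close
to being isometric, yet no path of Fredholm operators joins them to an adjointable
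operator. The same happens over the unital commutative algebra $C(X)$, on a closed
submodule of $l_2(C(X))$ which is isomorphic to its own countable direct sum. Our
algebra $A$ is not $\sigma$--unital, and the construction depends on this. We do not
decide the question for $l_2(A)$ with $A$ unital or $\sigma$--unital.

Most of the work takes place in a separable Hilbert space. K.~R.~Davidson and
J.~L.~Orr \cite{DO} proved that a nest algebra of infinite multiplicity has a
connected invertible group. In Sections 2 and 3 we show that this is false for
reflexive algebras (Theorem \ref{refl}). In Section 4 we show that every algebra of
infinite multiplicity defined by countably many invariant subspaces of a separable
Hilbert space is a retract of $\End(l_2(A))$ for a suitable $A$.

The algebra of Section 2 consists of noncommutative functions, and Lemma \ref{ext}
is a form of their standard difference calculus \cite{KV}. The idea of excluding a
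homotopy by a fixed point in a convex set of states is taken from
A.~G.~Ravnanger, M.~R{\o}rdam and R.~Toyota \cite{RRT}, who showed that a properly
infinite $C^*$--algebra need not be $K_1$--injective. Their obstruction is carried
by one unit vector of a nonstandard Hilbert module. It does not apply in infinite
multiplicity, and our fixed point argument is different.

\section{An Algebra of Operator Functions}

Let $H=\ell^2$. Inner products are linear in the second argument. We identify $H^k$
with $\C^k\otimes H$, so that scalar matrices act on these spaces. An operator
$H^k\to H^l$ is called \emph{rational} if its matrix in the standard bases has
finitely many nonzero elements, all of them in $\Q(\ii)$. Rational operators form
a countable dense subset of the compact operators. Fix a number $n\geq1$.

\begin{df}
A node of size $k$ is a tuple $N=(N_1,\dots,N_n)$ of rational operators on $H^k$
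such that each $N_j$ is a strictly lower triangular $k\times k$ matrix over
$\Ba(H)$ and $\|N_j\|<1$. An intertwiner from $N$ to a node $N'$ of size $k'$ is a
$k'\times k$ matrix $S$ over $\Q(\ii)$ with $SN_j=N'_jS$ for all $j$.
\end{df}

\begin{df}
The algebra $\Ma_n$ consists of the bounded functions $T$ which assign to every
node $N$ of size $k$ an operator $T(N)\in\Ba(H^k)$, in such a way that
$ST(N)=T(N')S$ for every intertwiner $S$ from $N$ to $N'$.
\end{df}

With pointwise operations and the supremum norm, $\Ma_n$ is a unital Banach
algebra. The inclusions of the summands in a direct sum of nodes are intertwiners,
so
\begin{equation}\label{sum}
T(N\oplus N')=T(N)\oplus T(N').
\end{equation}
The only node of size $1$ is denoted by $0$.

Let $N$ be a node of size $k$, and let $\Ra$ be the Banach space of $n$--tuples
$r=(r_1,\dots,r_n)$ of compact operators $H^k\to H$. For $r^1,\dots,r^q\in\Ra$
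denote by $N[r^1,\dots,r^q]$ the tuple of operators
$$
H^k\oplus H^q\to H^k\oplus H^q,\qquad
(\zeta,x^1,\dots,x^q)\mapsto(N_j\zeta,\ r^1_j\zeta,\dots,r^q_j\zeta).
$$
It is a node if and only if all $r^\alpha_j$ are rational and
$\|N_j^*N_j+\sum_\alpha (r_j^\alpha)^*r_j^\alpha\|<1$ for all $j$.

\begin{lm}\label{ext}
For every $T\in\Ma_n$ there is a bounded linear map
$\Delta T:\Ra\to\Ba(H^k,H)$ such that, whenever $N'=N[r^1,\dots,r^q]$ is a node,
$$
T(N')(\zeta,x^1,\dots,x^q)=
\Bigl(T(N)\zeta,\ \bigl(\Delta T(r^\alpha)\zeta+T(0)x^\alpha\bigr)_{\alpha=1}^q\Bigr).
$$
\end{lm}

\proof The projection onto the first $k$ coordinates is an intertwiner from $N'$
to $N$. The inclusion of each of the last $q$ coordinates is an intertwiner from
$0$ to $N'$. Hence the formula holds with some operators $d^\alpha$ of norm at most
$\|T\|$ in place of $\Delta T(r^\alpha)$. For $q=1$ denote this operator by $d(r)$.

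Let $c=(c_1,\dots,c_q)$ be a row over $\Q(\ii)$ such that
$N''=N[\sum c_\alpha r^\alpha]$ is a node. Then $1_k\oplus c$ is an intertwiner
from $N'$ to $N''$, which gives
$$
d\Bigl(\sum_\alpha c_\alpha r^\alpha\Bigr)=\sum_\alpha c_\alpha d^\alpha .
$$
Coordinate rows give $d^\alpha=d(r^\alpha)$. The case $q=1$ shows that $d$ is
homogeneous over $\Q(\ii)$ on its domain, and the case $q=2$ shows that it is
additive near zero. Moreover, $d$ is defined and bounded on all rational tuples in
a ball around zero. Hence $d$ is the restriction of a bounded $\Q(\ii)$--linear map
on the rational tuples. This map extends to $\Ra$ by continuity. \qed

We shall meet a linear equation in an infinite dimensional space, and it may have
no solution. The next lemma gives a continuous substitute for the solution.

\begin{lm}\label{lin}
Let $(L_p)_{p\in P}$ be a norm continuous family of bounded operators on a Hilbert
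space $W$, parametrized by a compact space $P$. Let $0\ne a\in W$ and
$0<\delta<1$. Then there are a number $q$ and continuous maps
$$
w:P\times[0,1]\to W^q,\qquad \lambda:P\times[0,1]\to[0,\infty)
$$
such that $\|w\|\leq1$ everywhere, $\lambda(p,0)>0$ for all $p$, and at every point
$(p,\theta)$ with $\lambda>0$
\begin{equation}\label{appr}
\|w\|=1,\qquad \|w-\theta L_pw-\lambda\hat a\|\leq\delta .
\end{equation}
Here $L_p$ acts on $W^q$ coordinatewise and $\hat a=(a,0,\dots,0)$.
\end{lm}

\proof Put $G=1-\theta L_p$ and $\beta=\inf_{\|u\|=1}\|Gu\|$. The function $\beta$
is continuous. Let $\chi=\max(\beta-\delta/2,0)$ if $G$ is invertible, and $\chi=0$
otherwise. The invertible operators form an open and closed subset of the set of
operators which are bounded below. Hence $\chi$ is continuous. The vector
$\chi G^{-1}a$, extended by zero, is also continuous, since its norm is at most
$2\chi\|a\|/\delta$.

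Choose unit vectors $u_2,\dots,u_q$ such that the open sets
$\{\|Gu_\alpha\|<\delta\}$ cover the compact set $\{\beta\leq\delta/2\}$. Put
$\phi_\alpha=\max(\delta-\|Gu_\alpha\|,0)$ and
$$
\tilde w=(\chi G^{-1}a,\ \phi_2u_2,\dots,\phi_qu_q).
$$
Then $\|G\tilde w-\chi\hat a\|\leq\delta\|\tilde w\|$. On the set $\{\chi>0\}$ the
first coordinate of $\tilde w$ is nonzero. On the boundary of this set
$\beta=\delta/2$, so another coordinate is nonzero. Thus $\|\tilde w\|\geq\kappa>0$
on the closure of $\{\chi>0\}$. We obtain $w$ and $\lambda$ by dividing $\tilde w$
and $\chi$ by $\max(\|\tilde w\|,\kappa)$. For $\theta=0$ we have
$\chi=1-\delta/2>0$. \qed

Now fix elements $T_0=1,T_1,\dots,T_m$ of $\Ma_n$. For a node $N$ of size $k$ and a
vector $\zeta\in H^k$ define
$$
y=y(N,\zeta):\C^{m+1}\to H^k,\qquad ye_i=T_i(N)\zeta\quad(0\leq i\leq m).
$$
If $\|\zeta\|=1$, we call $(N,\zeta)$ a \emph{pair}. Let $\Ga$ be the closure of
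the set of Gram matrices $y^*y$ of all pairs.

The following theorem prescribes the action of $N$ on the vectors $T_i(N)\zeta$,
although these vectors themselves depend on $N$.

\begin{thm}\label{fix}
Let $0<\mu<1$, and let $C_1,\dots,C_n:\Ga\to M_{m+1}(\C)$ be continuous maps such
that
$$
C_j(\Gamma)^*\,\Gamma\,C_j(\Gamma)\leq\mu^2\Gamma\qquad(\Gamma\in\Ga).
$$
Then for every $\varepsilon>0$ there is a pair $(N,\zeta)$ with
$$
\|N_jy-y\,C_j(y^*y)\|<\varepsilon\qquad(1\leq j\leq n).
$$
\end{thm}

\proof Put $b=(\sum_i\|T_i\|^2)^{1/2}$. For every pair the Hilbert--Schmidt norm
$\|y\|_2$ is at most $b$. Consider the row
$$
Y(N,\zeta)=(y,N_1y,\dots,N_ny):(\C^{m+1})^{n+1}\to H^k .
$$
The matrix $Y^*Y$ will be called the \emph{state} of the pair. Let $\Sa$ be the
closure of the set of all states. It is a compact set of matrices. It is convex:
by (\ref{sum}), if the pairs $(N^l,\zeta^l)$ have states $s^l$ and $(\sigma_l)$ is
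a probability vector, then the pair
$(\bigoplus N^l,\bigoplus\sigma_l^{1/2}\zeta^l)$ has the state $\sum\sigma_ls^l$.

Let $s_{00},\dots,s_{nn}$ be the diagonal blocks of $s\in\Sa$. Then $s_{00}\in\Ga$
and $\Lambda_j(s):=s_{00}-s_{jj}\geq0$. For the state of a pair,
$\Lambda_j=y^*(1-N_j^*N_j)y$. Fix $\nu>0$ and put
$$
Q_j(s)=C_j(s_{00})\,(\Lambda_j(s)+\nu)^{-1},\qquad B_j(s)=Q_j(s)\Lambda_j(s).
$$
Let $E_j(s)$ be the block column with $-B_j(s)$ in place $0$, with $1$ in place
$j$, and with zeros elsewhere. Thus $(z_0,\dots,z_n)E_j=z_j-z_0B_j$ for any row.
In Steps 1 and 2 we find $s\in\Sa$ such that
\begin{equation}\label{goal}
E_j(s)^*\,s\,E_j(s)=0\qquad(1\leq j\leq n).
\end{equation}

\medskip\noindent\emph{Step 1. Enlarging a node.}
Choose $t>0$ such that $t^2b^2\|Q_j(s)\|^2\leq1/2$ for all $s$ and $j$. Let
$0<\delta<1$. It is important that $t$ does not depend on $\delta$.

Take finitely many pairs $(N^l,\zeta^l)$, with states $s^l$, such that the open
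$\delta$--balls around the $s^l$ cover $\Sa$. Let $(\sigma_l)$ be a partition of
unity subordinate to this cover. Put
$$
N=\bigoplus_lN^l,\qquad \zeta_s=\bigoplus_l\sigma_l(s)^{1/2}\zeta^l,\qquad
y_s=y(N,\zeta_s).
$$
The state $\tilde s$ of the pair $(N,\zeta_s)$ depends continuously on $s$, and
$\|\tilde s-s\|\leq\delta$.

Let $W$ be the Hilbert space of operators $\C^{m+1}\to H$ with the Hilbert--Schmidt
norm. For $v\in W$ define $r_s(v)\in\Ra$ by
$$
r_s(v)_j=v\,Q_j(\tilde s)\,y_s^*\,(1-N_j^*N_j),
\qquad\hbox{so that}\qquad r_s(v)_j\,y_s=vB_j(\tilde s).
$$
Fix a unit vector $x\in H$. Using Lemma \ref{ext} for the node $N$, define $a\in W$
and $L_s:W\to W$ by
$$
ae_i=T_i(0)x,\qquad (L_sv)e_i=\Delta T_i(r_s(v))\,\zeta_s .
$$
Then $ae_0=x\neq0$, and $(L_s)$ is a norm continuous family of bounded linear
operators.

Let $\lambda\geq0$ and $v=(v^1,\dots,v^q)\in W^q$ with $\|v\|\leq1$. We regard
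elements of $W^q$ as operators $\C^{m+1}\to H^q$ and put
\begin{equation}\label{Z}
Z=\bigl(\lambda\hat a+L_sv,\ vB_1(\tilde s),\dots,vB_n(\tilde s)\bigr).
\end{equation}
We claim that
\begin{equation}\label{step}
\frac{\tilde s+t^2Z^*Z}{1+t^2\lambda^2}\in\Sa .
\end{equation}
Indeed, put $r^\alpha=t\,r_s(v^\alpha)$. By the choice of $t$,
$$
\sum_\alpha(r_j^\alpha)^*r_j^\alpha\leq\tfrac12(1-N_j^*N_j)^2\leq\tfrac12(1-N_j^*N_j).
$$
So all operators of the tuple $N'=N[r^1,\dots,r^q]$ have norm less than $1$. If
the $r^\alpha$ are rational, then $N'$ is a node. By Lemma \ref{ext}, for
$\zeta'=(\zeta_s,t\lambda x,0,\dots,0)$ the operator $Y(N',\zeta')$ has the two
components $Y(N,\zeta_s)$ and $tZ$. As $\|\zeta'\|^2=1+t^2\lambda^2$, this proves
(\ref{step}). In the general case we approximate the $r^\alpha$ by rational tuples
and use that the maps $\Delta T_i$ are continuous and $\Sa$ is closed.

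\medskip\noindent\emph{Step 2. The fixed point.}
Apply Lemma \ref{lin} to $(L_s)_{s\in\Sa}$, $a$ and $\delta$. Let $Z(s,\theta)$ be
the row (\ref{Z}) with $\lambda=\lambda(s,\theta)$ and $v=\theta w(s,\theta)$. By
(\ref{step}),
$$
(s,\theta)\longmapsto
\left(\frac{\tilde s+t^2Z^*Z}{1+t^2\lambda^2},\ \min(1,2b\lambda)\right)
$$
is a continuous map of the compact convex set $\Sa\times[0,1]$ into itself. By
Brouwer's theorem it has a fixed point $(s,\theta)$.

If $\lambda=0$ at this point, then $\theta=0$, which contradicts $\lambda(s,0)>0$.
So (\ref{appr}) holds. For the first entry $Z_0=\lambda\hat a+\theta L_sw$ of $Z$
it says that
$$
\|w\|_2=1,\qquad\|Z_0-w\|_2\leq\delta .
$$
The equation for the first coordinate of the fixed point is
$t^2(Z^*Z-\lambda^2s)=s-\tilde s$. Hence
\begin{equation}\label{prop}
\|Z^*Z-\lambda^2s\|\leq\delta/t^2 .
\end{equation}
Taking the trace of the upper left block, we get
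$$
(1-\delta)^2\leq\|Z_0\|_2^2\leq\lambda^2b^2+(m+1)\delta/t^2 .
$$
For small $\delta$ this implies $2b\lambda\geq1$, and therefore $\theta=1$. Then
$ZE_j(\tilde s)=(w-Z_0)B_j(\tilde s)$, and (\ref{prop}) gives
$$
\|E_j(\tilde s)^*\,s\,E_j(\tilde s)\|\leq
4b^2\bigl(\delta^2\|B_j(\tilde s)\|^2+\delta t^{-2}\|E_j(\tilde s)\|^2\bigr).
$$
The functions $B_j$ and $E_j$ are continuous on $\Sa$ and do not depend on
$\delta$. Let $\delta\to0$. Any accumulation point of the resulting matrices $s$
satisfies (\ref{goal}).

\medskip\noindent\emph{Step 3. Removing $\nu$.}
Write this matrix as $s=Y^*Y$ with a row of matrices $Y=(z_0,\dots,z_n)$. Put
$\Gamma=s_{00}$, $C_j=C_j(\Gamma)$ and $g_j=(\Lambda_j+\nu)^{-1}\Lambda_j$.
Equation (\ref{goal}) means that $z_j=z_0C_jg_j$. Therefore
$$
\Gamma=\Lambda_j+z_j^*z_j\leq\Lambda_j+\mu^2g_j\Gamma g_j .
$$
We have $0\leq g_j\leq1$, and $g_j$ commutes with $\Lambda_j$. Iterating the
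inequality, we obtain $\Gamma\leq\Lambda_j/(1-\mu^2)$. Consequently,
$$
\|z_j-z_0C_j\|^2\leq\|(1-g_j)\Gamma(1-g_j)\|
\leq\frac1{1-\mu^2}\,\max_{u\geq0}\frac{\nu^2u}{(u+\nu)^2}
=\frac{\nu}{4(1-\mu^2)} .
$$
The left side is a continuous function of $s\in\Sa$. On the state of a pair it
equals $\|N_jy-yC_j(y^*y)\|^2$. Such states are dense in $\Sa$ and $\nu$ is
arbitrary, so the theorem follows. \qed

\section{Invertible Operator Functions}

Fix $\gamma>0$ and consider in the unit disc the function
$$
f_n(z)=\exp\Bigl(\frac{\ii\gamma}{n}\log\frac{1+z}{1-z}\Bigr).
$$
This is the classical example of an invertible element of $H^\infty$ without a
bounded logarithm. We have $f_n(0)=1$ and $|f_n|^{\pm1}\leq e^{\pi\gamma/2n}$. For
a node $N$ the operator $f_n(N_j)$ is given by the Taylor series of $f_n$, so it
respects intertwiners, and the same is true for $1/f_n$. By von Neumann's
inequality the formula
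$$
R_n(N)=f_n(N_n)\cdots f_n(N_2)f_n(N_1)
$$
defines an invertible element of $\Ma_n$ with
\begin{equation}\label{norm}
\|R_n^{\pm1}\|\leq e^{\pi\gamma/2}.
\end{equation}
The bound does not depend on $n$. We now show that $R_n$ cannot be reached from
the identity in $n$ small steps. Given such steps, we choose a node at which the
$j$--th factor of $R_n$ imitates the $j$--th step on one vector, with a change of
sign.

\begin{thm}\label{chain}
If $n$ is odd, then there are no invertible elements $1=T_0,T_1,\dots,T_n=R_n$ of
$\Ma_n$ with $\|T_jT_{j-1}^{-1}-1\|\leq1/2$ for all $j$.
\end{thm}

\proof Suppose that they exist, and use the notation of Section 2 with $m=n$. For a
pair $(N,\zeta)$ put $\eta_j=T_j(N)\zeta$. Then
$\|\eta_j-\eta_{j-1}\|\leq\frac12\|\eta_{j-1}\|$. Hence $\|\eta_j\|\geq2^{-n}$ and
$\re\langle\eta_j,\eta_{j-1}\rangle\geq0$. Thus the entries of every
$\Gamma\in\Ga$ satisfy $\Gamma_{jj}\geq4^{-n}$ and $\re\Gamma_{j,j-1}\geq0$.
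Define continuous functions on $\Ga$ by
$$
\alpha_j=\frac{\Gamma_{j,j-1}}{(\Gamma_{jj}\Gamma_{j-1,j-1})^{1/2}},\qquad
\vartheta_j=\pi-2\arg(1+\alpha_j),\qquad
\mu_j=\tanh\frac{n\vartheta_j}{2\gamma}.
$$
Here $0<\vartheta_j<2\pi$, so $0<\mu_j<\mu:=\tanh(n\pi/\gamma)<1$, and
\begin{equation}\label{value}
f_n(\mu_j)=e^{\ii\vartheta_j}=-\frac{1+\bar\alpha_j}{1+\alpha_j}.
\end{equation}
Further, put
$$
c_j=\Gamma_{j-1,j-1}^{-1/2}\,e_{j-1}+\Gamma_{jj}^{-1/2}\,e_j,\qquad
C_j(\Gamma)=\mu_j\,\frac{c_jc_j^*\Gamma}{c_j^*\Gamma c_j}.
$$
The denominator equals $2+2\re\alpha_j\geq2$. For any factorization $\Gamma=y^*y$
we have $yC_j=\mu_jP_jy$, where $P_j$ is the orthogonal projection onto the line
through $yc_j$. In particular, $C_j^*\Gamma C_j\leq\mu^2\Gamma$.

By Theorem \ref{fix} there is a pair $(N,\zeta)$ with
$$
\|(N_j-\mu_jP_j)y\|<\varepsilon\qquad(1\leq j\leq n).
$$
Below, the constants in $O(\varepsilon)$ depend only on $n$ and $\gamma$. Put
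$u_j=\eta_j/\|\eta_j\|$ and $p_j=yc_j=u_{j-1}+u_j$. Since
$\langle u_j,u_{j-1}\rangle=\alpha_j$, we have
$$
u_{j-1}=\rho_jp_j+p_j',\qquad p_j'\perp p_j,\qquad
\rho_j=\frac{1+\alpha_j}{2+2\re\alpha_j}.
$$
The vectors $p_j$ and $p_j'$ are combinations of $\eta_{j-1}$ and $\eta_j$ with
coefficients of modulus at most $2^{n+1}$. Therefore
$$
(N_j-\mu_j)p_j=O(\varepsilon),\qquad N_jp_j'=O(\varepsilon).
$$
For $|c|\leq\mu$ the function $(f_n(z)-f_n(c))/(z-c)$ is bounded in the disc by
$2e^{\pi\gamma/2}/(1-\mu)$. Apply von Neumann's inequality to it with $c=\mu_j$ and
with $c=0$. We get
$$
f_n(N_j)p_j=f_n(\mu_j)p_j+O(\varepsilon),\qquad
f_n(N_j)p_j'=p_j'+O(\varepsilon).
$$
By (\ref{value}), $\rho_j(f_n(\mu_j)-1)=-1$. Hence
$$
f_n(N_j)u_{j-1}=u_{j-1}-p_j+O(\varepsilon)=-u_j+O(\varepsilon).
$$
Since $u_0=\zeta$ and $n$ is odd, it follows that
$R_n(N)\zeta=-u_n+O(\varepsilon)$. But $R_n(N)\zeta=\eta_n$ is a positive multiple
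of $u_n$, so its distance from $-u_n$ exceeds $1$. For small $\varepsilon$ this is
a contradiction. \qed

Let $\Ma$ be the Banach algebra of bounded sequences whose $n$--th term lies in
$\Ma_n$. For a set $\Sigma$ of odd numbers let $R_\Sigma\in\Ma$ have the $n$--th
term $R_n$ if $n\in\Sigma$, and $1$ otherwise. By (\ref{norm}), $R_\Sigma$ is
invertible and $\|R_\Sigma^{\pm1}\|\leq e^{\pi\gamma/2}$.

\begin{cor}\label{comp}
If the symmetric difference of $\Sigma$ and $\Sigma'$ is infinite, then $R_\Sigma$
and $R_{\Sigma'}$ lie in different components of the invertible group of $\Ma$.
\end{cor}

\proof We may assume that $\Sigma\setminus\Sigma'$ is infinite. If the two elements
lie in one component, then a path of invertible elements joins $1$ to
$R_\Sigma R_{\Sigma'}^{-1}$. Subdividing it, we get a chain $T_0,\dots,T_l$ with
these ends and with $\|T_jT_{j-1}^{-1}-1\|\leq1/2$. Choose
$n\in\Sigma\setminus\Sigma'$ with $n\geq l$. Take the $n$--th terms of the chain
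and repeat the last one $n-l$ more times. This contradicts Theorem \ref{chain}. \qed

\begin{thm}\label{refl}
There are a separable Hilbert space $V$ and finite dimensional subspaces
$V_1,V_2,\dots$ of $V$ such that the algebra of all operators on $V\otimes H$ which
leave every $V_i\otimes H$ invariant is isometrically isomorphic to $\Ma$. The
invertible group of this algebra has at least continuum many components.
\end{thm}

\proof For every $n$ and every node $N=(N_1,\dots,N_n)$ of size $k$ take two copies
$V_N'$ and $V_N''$ of $\C^k$. Let $V$ be the Hilbert sum of all these spaces. As
the $V_i$ take all $V_N'$, all $V_N''$, and the graphs
$\{v\oplus Sv\}\subset V_N'\oplus V_{N'}''$ of all intertwiners $S$ from $N$ to
$N'$. This list is countable.

An operator leaves all $V_N'\otimes H$ and $V_N''\otimes H$ invariant exactly when
it has the form $\bigoplus_N(T'(N)\oplus T''(N))$. The subspace corresponding to
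$S$ is then invariant exactly when $ST'(N)=T''(N')S$. The identity intertwiners
give $T'=T''$, and the others give the relations which define $\Ma$. The last
assertion follows from Corollary \ref{comp}. \qed

\section{Invertible and Fredholm Operators over C*-algebras}

Let $M$ be a right Hilbert module over a $C^*$--algebra $A$. We denote by
$\End(M)$ the Banach algebra of all bounded module maps of $M$, and by $GL(M)$ its
invertible group. Every $T\in\End(M)$ satisfies Paschke's inequality
\cite[Theorem 2.8]{Pa}:
\begin{equation}\label{pas}
\langle T\xi,T\xi\rangle\leq\|T\|^2\langle\xi,\xi\rangle .
\end{equation}

\begin{df}
An element of $\End(M)$ is compact if it lies in the closed linear span of the
operators $\xi\mapsto\xi_0\,\varphi(\xi)$, where $\xi_0\in M$ and
$\varphi:M\to A$ is a bounded module map. It is Fredholm if it is invertible
modulo the ideal of compact operators.
\end{df}

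For a unital $A$ and $M=l_2(A)$ these are the notions of \cite{IM}.

Let $V$ be any separable Hilbert space, let $V_1,V_2,\dots$ be closed subspaces of
$V$, and put $V_0=0$. Denote by $\Ba$ the algebra of operators on $V\otimes H$
which leave every $V_i\otimes H$ invariant. We shall recover $\Ba$ from a field of
Hilbert spaces over the compact space
$$
X=[0,\omega_1]\times[0,\omega_1],
$$
where $\omega_1$ is the first uncountable ordinal.

Every ordinal $\beta$ is uniquely of the form $\beta_0+i(\beta)$, where $\beta_0$
is zero or a limit ordinal and $i(\beta)$ is finite. For $x=(\alpha,\beta)\in X$
put
$$
V(x)=V\quad\hbox{if }\alpha<\omega_1,\qquad
V(x)=V_{i(\beta)}\quad\hbox{if }\alpha=\omega_1 .
$$
Let $P(x)$ be the orthogonal projection onto $V(x)$, and define
\begin{align*}
A&=\{a\in C(X,\Ka(V)):\ a(x)=P(x)a(x)P(x)\hbox{ for all }x\},\\
E&=\{\xi\in C(X,V\otimes H):\ \xi(x)\in V(x)\otimes H\hbox{ for all }x\}.
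\end{align*}
Then $A$ is a hereditary $C^*$--subalgebra of $C(X)\otimes\Ka(V)$, and so it has
continuous trace. The space $E$ is a closed submodule of
$C(X,V\otimes H)\cong l_2(C(X))$. Since $H\cong H\otimes H$, the module $E$ is
isomorphic to the direct sum of countably many copies of itself.

The module $l_2(A)$ consists of the continuous functions
$$
\xi:X\to\Ka(V,V\otimes H)\quad\hbox{with}\quad\xi(x)=(P(x)\otimes1)\,\xi(x)\,P(x).
$$
Indeed, the coordinates of such a function with respect to the basis of $H$ belong
to $A$. Its tails tend to zero uniformly, because its range is a compact set of
compact operators. The converse is clear.

The following property of ordinals is classical.

\begin{lm}\label{ord}
A continuous map $g$ from $[0,\omega_1)^2$ to a metric space is constant on the
square $[\tau,\omega_1)^2$ for some $\tau<\omega_1$.
\end{lm}

\proof A countable set of countable ordinals has a countable upper bound. So it is
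enough to find, for each $\varepsilon>0$, a square on which the oscillation of $g$
is at most $\varepsilon$. If there is none, we can choose countable ordinals
$\tau_1<\tau_2<\cdots$ and points $x_l,x_l'\in[\tau_l,\tau_{l+1}]^2$ whose images
are more than $\varepsilon$ apart. Both sequences converge to $(\tau,\tau)$, where
$\tau=\sup\tau_l<\omega_1$. This contradicts the continuity of $g$. \qed

\begin{thm}\label{retr}
Let $M$ be the $A$--module $l_2(A)$ or the $C(X)$--module $E$. There are unital
contractive homomorphisms
$$
\iota:\Ba\to\End(M),\qquad\Phi:\End(M)\to\Ba,\qquad\Phi\circ\iota=\mathrm{id}.
$$
The homomorphism $\Phi$ vanishes on compact operators, and $\Phi(T^*)=\Phi(T)^*$
whenever $T$ has an adjoint.
\end{thm}

\proof We give the proof for $M=l_2(A)$. For $v\in V\otimes H$ and a unit vector
$e\in V$ we write $ve^*$ for the operator $h\mapsto v\langle e,h\rangle$. The proof
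for $E$ is the same, with the vector $v$ in place of $ve^*$.

Put $(\iota(T)\xi)(x)=T\xi(x)$. This function belongs to $M$ because $T$ leaves all
$V(x)\otimes H$ invariant.

Now let $T\in\End(M)$ and $x=(\alpha,\beta)$ with $\alpha<\omega_1$. The set
$[0,\alpha]\times[0,\omega_1]$ is open and closed in $X$. Every function which is
constant on this set and zero outside it belongs to $M$, and likewise for $A$. By
(\ref{pas}), $\|(T\xi)(x)\|\leq\|T\|\,\|\xi(x)\|$. So $T$ induces a bounded map of
$\Ka(V,V\otimes H)$ which commutes with right multiplication by $\Ka(V)$. Such a
map is left multiplication by an operator $T_x$ on $V\otimes H$. Namely,
$$
T_xv=(T\xi)(x)e\quad\hbox{whenever}\quad\xi(x)=ve^* .
$$
Thus $(T\xi)(x)=T_x\xi(x)$ and $\|T_x\|\leq\|T\|$. The locally constant functions
above show that $x\mapsto T_xv$ is continuous for every $v$.

Apply Lemma \ref{ord} to these maps, with $v$ in a countable dense set. We find
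$\tau<\omega_1$ such that $T_x$ is the same operator for all
$x\in[\tau,\omega_1)^2$. Call it $\Phi(T)$. Clearly $\Phi$ is a unital contractive
homomorphism, $\Phi\circ\iota=\mathrm{id}$, and $\Phi$ preserves adjoints when they
exist.

We check that $\Phi(T)\in\Ba$. Let $V_i\neq0$ and $v\in V_i\otimes H$, and take a
unit vector $e\in V_i$. Choose $\beta$ with $\tau<\beta<\omega_1$ and $i(\beta)=i$.
As $i\geq1$, the ordinal $\beta$ is isolated. Hence the function $\xi$ which equals
$ve^*$ on $[0,\omega_1]\times\{\beta\}$ and vanishes elsewhere belongs to $M$. For
$\tau\leq\alpha<\omega_1$ we have $(T\xi)(\alpha,\beta)=\Phi(T)ve^*$. By continuity
the same holds for $\alpha=\omega_1$, and therefore $\Phi(T)v\in V_i\otimes H$.

Finally, by Lemma \ref{ord} every $\xi_0\in M$ is constant on some square
$[\tau,\omega_1)^2$. It takes the same value at $(\omega_1,\beta)$ for
$\tau\leq\beta<\omega_1$. If $\beta$ is a limit ordinal, the fibre at this point is
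zero. So $\xi_0$ vanishes on the square, and $\Phi$ annihilates every operator
$\xi\mapsto\xi_0\,\varphi(\xi)$. \qed

We come to the main result.

\begin{thm}\label{main}
There are a compact Hausdorff space $X$ and a hereditary $C^*$--subalgebra
$A\subset C(X)\otimes\Ka$ such that the group $GL(l_2(A))$ is not connected. More
precisely, for every $\varepsilon>0$ this group contains continuum many operators
$T$ with $\|T^{\pm1}\|\leq1+\varepsilon$ such that
\begin{enumerate}
\item no two of them are joined by a norm continuous path of Fredholm operators;
\item none of them is joined by such a path to an operator which has an adjoint.
\end{enumerate}
The same is true for $GL(E)$, where $E$ is a closed submodule of $l_2(C(X))$
isomorphic to the direct sum of countably many copies of itself.
\end{thm}

\proof Construct $A$ and $E$ from the subspaces of Theorem \ref{refl}, so that
$\Ba=\Ma$. Choose $\gamma$ with $e^{\pi\gamma/2}\leq1+\varepsilon$. Take continuum
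many infinite sets $\Sigma$ of odd numbers whose pairwise symmetric differences are
infinite, and consider the operators $\iota(R_\Sigma)$. They are invertible and
satisfy the norm estimate.

By Theorem \ref{retr}, $\Phi$ maps Fredholm operators to invertible elements of
$\Ma$. So a path of Fredholm operators from $\iota(R_\Sigma)$ to
$\iota(R_{\Sigma'})$ would join $R_\Sigma$ to $R_{\Sigma'}$ in the invertible group
of $\Ma$. This is excluded by Corollary \ref{comp}.

Let $F$ be a Fredholm operator with an adjoint. Then $\Phi(F)$ and $\Phi(F)^*$ both
lie in $\Ma$. So $\Phi(F)$ is an invertible element of the von Neumann algebra
$\Ma\cap\Ma^*$, the commutant of the projections onto the spaces $V_i\otimes H$.
The invertible group of a von Neumann algebra is connected. Hence a path from
$\iota(R_\Sigma)$ to $F$ would join $R_\Sigma$ to $1=R_\emptyset$, which is again
excluded by Corollary \ref{comp}. \qed

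\begin{cor}
For this algebra $A$, no index which vanishes on invertible operators classifies
the components of the space of Fredholm operators on $l_2(A)$. Moreover, the
inclusions of the adjointable invertible operators in all invertible operators,
and of the adjointable Fredholm operators in all Fredholm operators, are not
homotopy equivalences.
\end{cor}

\begin{rem}
\rm The obstruction is invisible to $K$--theory. For every $T\in GL(l_2(A))$ the
operator $T\oplus1$ is joined to the identity by the usual infinite repetition.
One deforms it to $T\oplus(T^{-1}\oplus T)\oplus(T^{-1}\oplus T)\oplus\cdots$,
regroups the summands, and deforms each $T\oplus T^{-1}$ to $1\oplus1$.
\end{rem}

\begin{rem}
\rm As at the end of the proof of Theorem \ref{retr}, every element of $A$
vanishes on some square $[\tau,\omega_1)^2$. So $A$ has no strictly positive
element and is not $\sigma$--unital. Theorem \ref{main} shows that Kuiper's theorem
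for the full group cannot hold for all $C^*$--algebras, or even for all algebras
of continuous trace. Whether it holds for all $\sigma$--unital algebras is not
settled here.
\end{rem}

\end{document}
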